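\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\tp}{\mathsf{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hinf}{\mathcal{H}_\infty}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ns}[1]{\lVert #1\rVert_{\Sigma}}
\newcommand{\nn}[1]{\lVert #1\rVert_{\Sigma,\rho}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{alg}{Algorithm}

\title{Global Linear Convergence of Direct Policy Search for State-Feedback $\Hinf$ Robust Control: Optimal Dependence on the Accuracy via Covariance Adaptation}
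\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo and Hu proved that direct policy search converges asymptotically to the global optimum of the nonconvex, nonsmooth $\Hinf$ state-feedback problem. The best known bound for reaching an optimality gap $\epsilon$, due to Wang and Tang, is $\widetilde O(\epsilon^{-3})$ exact cost evaluations. We show that $O(\log(1/\epsilon))$ queries suffice, for every stabilizable system and from every stabilizing initial policy. The constant is polynomial in the dimensions and in one condition number, and no growth or nondegeneracy condition is needed. The method is deterministic and queries only stabilizing policies. It asks only whether the cost of a policy is below a threshold, and it tolerates errors proportional to $\epsilon$. For such queries we prove a lower bound of order $\log(1/\epsilon)$, so the dependence on the accuracy is optimal. The proof rests on a landscape property: in a norm built from the input-side covariance of past policies, the epigraph of a transformed cost is locally almost convex, uniformly in the remaining optimality gap.
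\end{abstract}

\section{Introduction}

Direct policy search tunes a controller from closed-loop performance information alone. For the linear quadratic regulator, policy gradient methods converge globally at a linear rate, with constants polynomial in the problem parameters \cite{fazel}. In $\Hinf$ control the cost is nonsmooth as well as nonconvex \cite{apkarian}, and the available guarantees are much weaker.

The $\Hinf$ state-feedback problem is $\min_{K\in\cK}J(K)$, where $\cK$ is the set of stabilizing gains and $J$ is the closed-loop $\Hinf$ norm. Guo and Hu \cite{guohu} showed that every Clarke stationary point is globally optimal, and that Goldstein's method \cite{goldstein} and its sampled variants stay in $\cK$ and achieve $J(K^n)\to J^*$. They left finite-time bounds on the optimality gap open. Guo et al.\ \cite{guo23} bounded the derivative-free complexity of finding Goldstein stationary points. Watanabe, Liao and Zheng \cite{watanabe} proved weak convexity, a weak Polyak--\L{}ojasiewicz inequality, and an $O(\epsilon^{-4})$ stationarity bound for the subgradient method. Soleymani and Jaillet \cite{soleymani} converted stationarity into gap bounds for dynamic output feedback. The closest result is that of Wang and Tang \cite{wangtang}. Building on convex liftings \cite{ecl} and hidden convex optimization \cite{fatkhullin}, they reach gap $\epsilon$ with high probability using $\widetilde O(n_un_x\epsilon^{-3})$ exact cost evaluations.

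All of these rates are polynomial in $1/\epsilon$. We ask whether a linear rate is possible, and make three contributions.
\begin{enumerate}
\item We show that the covariance of a set of good policies defines a norm in which the landscape is locally almost convex and has a uniform descent property (Theorems \ref{thm:convex} and \ref{thm:descent}).
\item We give a deterministic policy search method that finds $K$ with $J(K)\le(1+\epsilon)J^*$ using
\[
\poly(n_x,n_u)\,\kappa^6\log(\kappa\chi/\epsilon)
\]
queries and arithmetic operations (Theorem \ref{thm:main}). Here $\kappa$ is of order $J(K^0)^2/\lambda_{\min}(Q)$, and $\chi$ bounds the scales of $B$ and $R$. Each query is an inexact yes/no test of the cost of a stabilizing policy.
\item We prove that about $n_un_x\log_2(1/\epsilon)$ such queries are necessary when $n_u\le n_x$ (Theorem \ref{thm:lower}).
\end{enumerate}

Two distinctions should be kept in mind. First, fast local rates in nonsmooth optimization are usually derived from quadratic growth, as in \cite{davisjiang}. That property can fail here (Section \ref{app:example}), and we do not use it. Second, semidefinite programming solves the problem efficiently when the model is known \cite{boyd}. Our method neither knows nor estimates the model, and Lyapunov variables appear only in its analysis. Our result is a complexity theorem: the degree of the polynomial in the dimensions is large, and the bound of \cite{wangtang} has a better dependence on the dimensions.

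\section{Problem Formulation and Preliminaries}

\subsection{Notation}
For a real or complex vector, $|v|$ is the Euclidean norm and $|v|_P^2=v^*Pv$. For matrices, $\norm{\cdot}$ is the spectral norm, $\norm{\cdot}_F$ is the Frobenius norm, and $\langle\cdot,\cdot\rangle$ is the trace inner product. We set $d=n_un_x$ and $p=d+1$, and write $\ball$ for the closed Euclidean unit ball of $\R^p$. The symbol $\poly$ denotes a quantity bounded by a universal polynomial in $(n_x,n_u)$. Arithmetic operations are on real numbers and include square roots.

\subsection{Problem statement: $\Hinf$ state-feedback policy optimization}
Consider the system $x_{t+1}=Ax_t+Bu_t+w_t$ with $x_0=0$, $x_t\in\R^{n_x}$ and $u_t=-Kx_t\in\R^{n_u}$. Write $A_K=A-BK$, and let $\cK$ be the set of $K$ for which $A_K$ is Schur stable. For $K\in\cK$,
\[
J(K)^2=\sup_{\sum_t|w_t|^2\le1}\ \sum_{t\ge0}\big(|x_t|_Q^2+|u_t|_R^2\big)
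=\max_{|z|=1}\left\lVert\begin{bmatrix}Q^{1/2}\\-R^{1/2}K\end{bmatrix}(zI-A_K)^{-1}\right\rVert^2 .
\]
We set $J=+\infty$ outside $\cK$. The standing assumption is that of \cite{guohu}.

\begin{assumption}\label{as:1}
$Q\succ0$, $R\succ0$, and $(A,B)$ is stabilizable.
\end{assumption}

The minimum $J^*$ is then attained at some $K^*\in\cK$ \cite[Lemmas 1 and 2]{guohu}. Testing with an impulse disturbance gives
\begin{equation}\label{eq:impulse}
J(K)^2I\succeq Q+K^\tp RK+A_K^\tp QA_K .
\end{equation}

\subsection{Direct policy search: An oracle perspective}

\begin{defn}[Threshold oracle]
A threshold oracle with tolerance $\nu\in[0,1/10]$ receives a pair $(K,\gamma)$. It answers \emph{no} if $J(K)>\gamma$ and \emph{yes} if $J(K)\le(1-\nu)\gamma$. Otherwise it may answer arbitrarily.
\end{defn}

One estimate $\hat J$ of $J(K)$ with relative error at most $\nu/2$ implements such a query: answer yes when $\hat J\le(1-\nu/2)\gamma$. Our upper bounds therefore also hold for exact or inexact cost evaluations. Apart from the oracle, the algorithm receives only the following data, which exist for every instance and every $K^0\in\cK$.

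\begin{assumption}\label{as:2}
We are given $K^0\in\cK$ and numbers $\gamma_0$, $\kappa$ and $\chi\ge3$ such that
\[
J(K^0)\le\gamma_0,\qquad \frac{Q}{4\gamma_0^2}\succeq\kappa^{-1}I,\qquad \chi^{-2}I\preceq\frac{R}{4\gamma_0^2}\preceq\chi^2I,\qquad\norm{B}\le\chi .
\]
\end{assumption}

Dividing $Q$ and $R$ by $4\gamma_0^2$ only rescales $J$, so the proofs of the upper bound assume $\gamma_0=1/2$. We work with
\[
f(K)=-1/J(K)^2\quad(K\in\cK),\qquad f^*=f(K^*).
\]
By \eqref{eq:impulse}, $-\kappa\le f^*\le f(K^0)\le-4$. In particular, $\kappa\ge4$. Since $(1-\nu)^{-2}\le1+3\nu$, for $s<0$ the query $(K,|s|^{-1/2})$ returns
\begin{equation}\label{eq:oracle}
\text{no if } f(K)>s,\qquad\text{yes if } f(K)\le s-3\kappa\nu .
\end{equation}

\begin{prop}\label{prop:basic}
Suppose $J(K)\le1$. Then $\norm{A_K}\le\sqrt\kappa$ and $\norm{R^{1/2}K}\le1$. If $\norm{BD}$ and $\norm{R^{1/2}D}$ are at most $r/\sqrt\kappa$ with $r<1$, then $K+D\in\cK$ and $J(K+D)\le(J(K)+r)/(1-r)$.
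\end{prop}
\begin{proof}
The first two bounds follow from \eqref{eq:impulse}. For $|z|=1$, the resolvent $\Phi=(zI-A_K)^{-1}$ satisfies $\norm{Q^{1/2}\Phi}\le1$, so $\norm{\Phi}\le\sqrt\kappa$. Thus $I+tBD\Phi$ is invertible for $t\in[0,1]$, and no eigenvalue of $A_{K+tD}$ meets the unit circle. The resolvent at $K+D$ is $\Phi(I+BD\Phi)^{-1}$, which gives the last bound.
\end{proof}

\subsection{The bounded real lemma}
We use the following case of the non-strict Kalman--Yakubovich--Popov lemma.

\begin{prop}[{\cite[Theorem 2]{rantzer}}]\label{prop:kyp}
Let $F,G$ be real, with $F$ Schur stable and $(F,G)$ controllable. Suppose $\norm{(zI-F)^{-1}G}\le\gamma$ for all $|z|=1$. Then there is a real symmetric $Y\succeq0$ such that, for all complex $q$ and $v$,
\[
|Fq+Gv|_Y^2-|q|_Y^2+\gamma^{-2}|q|^2\le|v|^2 .
\]
\end{prop}

\section{Optimization Landscape for $\Hinf$ State-Feedback Control}

We first write $f$ as a maximum of concave quadratics. For $|z|=1$, a unit vector $q\in\C^{n_x}$, and $a\in\C^{n_u}$, define the \emph{branch}
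\[
\phi(K)=-\big|(zI-A^\tp)q-K^\tp a\big|_{Q^{-1}}^2-\big|a+B^\tp q\big|_{R^{-1}}^2,\qquad K\in\R^{n_u\times n_x}.
\]
In any inequality involving $\phi$, the letter $a$ denotes the vector of that branch.

\begin{lem}\label{lem:branch}
For $K\in\cK$, $f(K)$ is the maximum of $\phi(K)$ over all branches. For any matrices $K_j,K'$ and weights $\lambda_j\ge0$ with sum one,
\begin{equation}\label{eq:straight}
\phi\Big(\sum_j\lambda_jK_j\Big)\le\sum_j\lambda_j\phi(K_j)+\kappa\sum_j\lambda_j|(K_j-K')^\tp a|^2 .
\end{equation}
\end{lem}
\begin{proof}
Put $F_K=A_K^\tp$ and $G_K=[\,Q^{1/2},\ -K^\tp R^{1/2}\,]$. Transposition gives $J(K)=\max_{|z|=1}\norm{(zI-F_K)^{-1}G_K}$. Given a branch and a matrix $K'$, let $v=(v_1,v_2)$ with
\[
v_1=Q^{-1/2}\big((zI-A^\tp)q-K'^\tp a\big),\qquad v_2=-R^{-1/2}(a+B^\tp q).
\]
Then, for every $K$,
\begin{equation}\label{eq:adjoint}
|v|^2=-\phi(K'),\qquad F_Kq+G_Kv=zq+(K-K')^\tp a .
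\end{equation}
Take $K'=K$. As $a$ varies, $v$ ranges over all solutions of $(zI-F_K)^{-1}G_Kv=q$. Minimizing $|v|^2$ over $z$, $q$ and $a$ therefore gives $1/J(K)^2$.

For \eqref{eq:straight}, the difference $\phi(\sum_j\lambda_jK_j)-\sum_j\lambda_j\phi(K_j)$ is the variance of the vectors $K_j^\tp a$ in the $Q^{-1}$ norm. A variance is at most the second moment about any point, and $Q^{-1}\preceq\kappa I$.
\end{proof}

Inequality \eqref{eq:straight} is a directional form of the weak convexity found in \cite{watanabe}. The next lemma uses the classical change of variables $L=KY$ \cite{boyd}, which also underlies \cite{guohu}. We keep a remainder term that has the same form as the loss in \eqref{eq:straight} and the opposite sign.

\begin{lem}\label{lem:mix}
Let $K_j$ be finitely many policies with $f(K_j)\le-1$, and let $\lambda_j\ge0$ sum to one. There are symmetric matrices $I\preceq Y_j\preceq\kappa I$ such that $K'=(\sum_j\lambda_jK_jY_j)(\sum_j\lambda_jY_j)^{-1}$ satisfies, for every branch,
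\begin{equation}\label{eq:mix}
\phi(K')\le\sum_j\lambda_jf(K_j)-\sum_j\lambda_j|(K_j-K')^\tp a|_{Y_j}^2 .
\end{equation}
\end{lem}
\begin{proof}
Since $G_{K_j}$ has full row rank, Proposition \ref{prop:kyp} applies to $(F_{K_j},G_{K_j})$ with $\gamma=J(K_j)\le1$. Call the resulting matrix $Y_j$. Taking $v=0$ gives $Y_j\succeq I$. Taking $q=0$ and $v_2=0$ gives $Y_j\preceq Q^{-1}\preceq\kappa I$. With $v$ as in \eqref{eq:adjoint}, we obtain
\[
|zq+(K_j-K')^\tp a|_{Y_j}^2-|q|_{Y_j}^2-f(K_j)\le-\phi(K').
\]
Average over $j$. The cross terms cancel because $\sum_j\lambda_j(K_j-K')Y_j=0$.
\end{proof}

The loss in \eqref{eq:straight} is quadratic in the length of a step. The gain in \eqref{eq:mix} is linear in the weight given to distant policies. A small admixture of past policies can therefore pay for the nonconvexity of short steps. To make this precise, fix
\begin{equation}\label{eq:const1}
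M=4n_u,\qquad H=2\kappa M^2,\qquad\Gamma=288\sqrt d\,\kappa^2H^2 .
\end{equation}

\begin{defn}[Reference]
A \emph{reference} is a triple $(\pi,W,\rho)$. Here $\pi=(\pi_j)$ is a probability distribution on finitely many policies $K_j$ with $f(K_j)\le-1$. Its mean and input-side covariance are
\[
\bar K=\sum_j\pi_jK_j,\qquad\Sigma=\sum_j\pi_j(K_j-\bar K)(K_j-\bar K)^\tp\in\R^{n_u\times n_u}.
\]
We require $\Sigma\succ0$, $\rho>0$, $\sum_j\pi_jf(K_j)\le W$, and $W+6M\rho\le-3/2$.
\end{defn}

Given a reference, let $\Sigma=SS^\tp$ be the Cholesky factorization, and define
\[
\ns{D}=\norm{S^{-1}D}_F,\qquad\nn{(D,s)}=\big(\ns{D}^2+s^2/\rho^2\big)^{1/2}.
\]
We will use the elementary facts
\begin{equation}\label{eq:facts}
|D^\tp a|\le\ns{D}|a|_\Sigma,\qquad\ns{DN}\le\ns{D}\norm{N},\qquad\sum_j\pi_j\ns{K_j-\bar K}^2=n_u .
\end{equation}
Let $\cX=\{(K,s):K\in\cK,\ f(K)\le s\}\subset\R^p$ be the epigraph of $f$, and put
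\[
\cL(x,r)=\{y\in\cX:\nn{y-x}\le r\}.
\]
A point $x=(K,s)\in\cX$ is \emph{admissible} if $\ns{K-\bar K}\le M$ and $-4M^2\rho\le s-W\le2M\rho$. It is a \emph{base point} if, in addition, $\ns{K-\bar K}\le M/2$ and $s\le W$. Admissible points satisfy $f(K)\le-1$.

\begin{lem}\label{lem:anchor}
Every reference satisfies $\Sigma\preceq R^{-1}$. Moreover, the following hold at every admissible $x=(K,s)$.
\begin{enumerate}
\item[(a)] If $\ns{D}\le1/(3\kappa)$, then $K+D\in\cK$ and $J(K+D)\le2$.
\item[(b)] For $t\in(0,1]$ there is a point $\tilde x=(\tilde K,\tilde s)$ with $\nn{\tilde x-x}\le Ht$ and $\phi(\tilde K)\le\tilde s-t|a|_\Sigma^2$ for every branch.
\end{enumerate}
\end{lem}
\begin{proof}
A covariance is dominated by the second moment about any point. Proposition \ref{prop:basic} then gives
\[
\Sigma\preceq\sum_j\pi_jK_jK_j^\tp\preceq R^{-1},\qquad B\Sigma B^\tp\preceq\sum_j\pi_jA_{K_j}A_{K_j}^\tp\preceq\kappa I .
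\]
Hence $\norm{BD}$ and $\norm{R^{1/2}D}$ are at most $\sqrt\kappa\ns{D}$. Part (a) follows from Proposition \ref{prop:basic} with $r=1/3$.

For (b), apply Lemma \ref{lem:mix} with weight $1-t$ on $K$ and weights $t\pi_j$ on the $K_j$. Call the result $\tilde K$, and put $\tilde s=(1-t)s+tW$. The branch inequality follows from $\sum_j\pi_j|(K_j-\tilde K)^\tp a|^2\ge|a|_\Sigma^2$. If $\bar Y\succeq I$ is the weighted average of all the Lyapunov matrices, then
\[
\tilde K-K=t\sum_j\pi_j(K_j-K)Y_j\bar Y^{-1}.
\]
By \eqref{eq:facts}, $\ns{\tilde K-K}\le t\kappa(\sqrt{n_u}+M)\le2\kappa Mt$. Also $|\tilde s-s|/\rho\le4M^2t$, and $2\kappa M+4M^2\le H$.
\end{proof}

The first landscape result says that $\cL(x,r)$ contains a slightly contracted copy of its convex hull. The contraction does not depend on the optimality gap or on how thin the set is.

\begin{thm}\label{thm:convex}
Let $x$ be admissible, $0<r\le1/(2\kappa H)$, and $\eta=2\kappa Hr$. There is $c\in\cL(x,r)$ such that
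\[
(1-\eta)\conv\cL(x,r)+\eta c\subset\cL(x,r).
\]
Every point $(K',s')$ of the set on the left satisfies $f(K')\le s'-\kappa Hr^2\rho$.
\end{thm}
\begin{proof}
Take $\tilde x$ from Lemma \ref{lem:anchor}(b) with $t=r/(2H)$, and let $c=(\tilde K,\tilde s+\rho r/2)$. Then $\nn{c-x}\le r$. By Lemma \ref{lem:anchor}(a), every policy within distance $r$ of the policy $K$ of $x$ is stabilizing. Lemma \ref{lem:branch} then shows that $c\in\cL(x,r)$.

The point $(K',s')$ is a convex combination of $c$, with weight $\eta$, and other points of $\cL(x,r)$. Apply \eqref{eq:straight} with second moments taken about $K$. By \eqref{eq:facts}, every branch satisfies
\[
\phi(K')\le s'-\eta\rho r/2-\eta t|a|_\Sigma^2+\kappa r^2|a|_\Sigma^2=s'-\kappa Hr^2\rho .
\]
Maximizing over branches completes the proof.
\end{proof}

The second result provides descent. For each of the $2d$ signed coordinate matrices $E=\pm e_ie_j^\tp\in\R^{n_u\times n_x}$, define the tilted objective
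\[
\ell_E(K,s)=s/\rho-\langle E,S^{-1}K\rangle,\qquad\text{so that }|\ell_E(y)|\le\sqrt2\,\nn{y}.
\]
The tilts are needed because $K^*$ may be arbitrarily far away in the norm $\ns{\cdot}$.

\begin{thm}\label{thm:descent}
Suppose the reference has a base point, $W-f^*>\Gamma\rho$, and $0<\delta\le1/(3\kappa)$. Then there is one $E$ such that, for \emph{every} admissible $x$,
\[
\min_{y\in\cL(x,\delta)}\ell_E(y)\le\ell_E(x)-\frac{\delta}{2\sqrt d}.
\]
\end{thm}
\begin{proof}
Let $(K_b,s_b)$ be a base point, $\Delta=W-f^*$, and $\sigma=1/(8\kappa^2)$. Apply Lemma \ref{lem:mix} with weight $1-\sigma$ on $K_b$ and weight $\sigma$ on $K^*$. Call the result $\hat K$, and put $\hat D=\hat K-K_b$. The definition of $\hat K$ gives $\sigma Y^*(K^*-\hat K)^\tp=(1-\sigma)Y_b\hat D^\tp$, where $Y_b$ and $Y^*$ are the two Lyapunov matrices. Hence
\[
\sigma|(K^*-\hat K)^\tp a|_{Y^*}^2\ge\frac{(1-\sigma)^2}{\sigma\kappa}|Y_b\hat D^\tp a|^2\ge2\kappa|\hat D^\tp a|^2 .
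\]
Since $f(K_b)\le W$, inequality \eqref{eq:mix} yields
\begin{equation}\label{eq:far}
\phi(\hat K)\le W-\sigma\Delta-2\kappa|\hat D^\tp a|^2 .
\end{equation}
Choose $E$ with $\langle E,S^{-1}\hat D\rangle\ge\ns{\hat D}/\sqrt d$, and set $V=(\hat D,-\sigma\Delta)$. Then
\[
\ell_E(V)\le-\nn{V}/\sqrt d,\qquad\nn{V}\ge\sigma\Gamma=36\sqrt d\,H^2 .
\]

Now let $x=(K,s)$ be admissible. Put $\lambda=4\delta/(5\nn{V})$ and $t=8H\lambda$, so that $\lambda\le1/2$ and $t\le1/H$. Take $\tilde x$ from Lemma \ref{lem:anchor}(b), and define
\[
y=(K',s')=(1-\lambda)\tilde x+\lambda(\hat K,W-\sigma\Delta).
\]
We have $\ns{K_b-\tilde K}\le M/2+M+1\le2M$. In \eqref{eq:straight}, with second moments taken about $\tilde K$, the loss is therefore
\[
\kappa\lambda|(\hat K-\tilde K)^\tp a|^2\le2\kappa\lambda|\hat D^\tp a|^2+4H\lambda|a|_\Sigma^2 .
\]
The first term is cancelled by \eqref{eq:far}. The second is cancelled by Lemma \ref{lem:anchor}(b), since $(1-\lambda)t\ge4H\lambda$. Thus $\phi(K')\le s'$ for every branch.

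Finally, $y-x=\lambda(V+e)$, where $e=\frac{1-\lambda}{\lambda}(\tilde x-x)+(K_b-K,\,W-s)$. Here
\[
\nn{e}\le8H^2+\tfrac32M+4M^2\le9H^2\le\frac{\nn{V}}{4\sqrt d}.
\]
It follows that $\nn{y-x}\le\delta$, so $y\in\cL(x,\delta)$ by Lemmas \ref{lem:anchor}(a) and \ref{lem:branch}. Moreover,
\[
\ell_E(y-x)\le-\frac45\Big(1-\frac{\sqrt2}{4}\Big)\frac{\delta}{\sqrt d}\le-\frac{\delta}{2\sqrt d}.\qedhere
\]
\end{proof}

\section{Global Linear Convergence of Direct Policy Search}

We describe an implementable local step, then the method and its complexity, and finally the lower bound.

\subsection{An implementable local step}
Fix the constants
\begin{equation}\label{eq:const2}
\tau=\frac1{24p},\qquad\alpha=2400M^2p^4,\qquad\xi=\frac{\tau^3}{10^6p^2\alpha^6},\qquad\delta=\frac{\xi}{4\kappa H\alpha}.
\end{equation}
Note that $1/\delta\le\poly\cdot\kappa^2$. A matrix $T\in\R^{p\times p}$ is a \emph{frame} at $x$ if
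\[
x+T\ball\subset\cL(x,\delta)\subset x+\alpha T\ball .
\]
The set $\cL(x,\delta)$ can become very thin near the optimum. Solving each local problem from scratch would make its cost grow with $1/\epsilon$. Passing a frame from one step to the next avoids this.

\begin{prop}\label{prop:step}
Suppose $\nu\le\delta^2\rho$. There is a deterministic procedure $\mathrm{Step}$ that takes an admissible $x$, a frame at $x$, and a tilt $E$. It uses $\poly$ queries and arithmetic operations, and queries only policies with $J\le2$. It returns $x^+\in\cL(x,\delta)$ and a matrix $T^+$ such that
\begin{gather}
\ell_E(x^+)\le\min_{\cL(x,\delta)}\ell_E+\frac{\delta}{4\sqrt d},\label{eq:step1}\\
x^++T^+\ball\subset\cL(x^+,\delta/M),\qquad\cL(x^+,M\delta)\subset x^++\alpha T^+\ball .\label{eq:step2}
\end{gather}
\end{prop}

The proof is in Section \ref{app:step}. It uses Theorem \ref{thm:convex} to turn the threshold oracle into an accurate membership test for a convex body. By \eqref{eq:step2}, $T^+$ is a frame at $x^+$ for the current norm and for every norm within a factor $M$ of it.

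\subsection{Global convergence and complexity}

\begin{alg}[Covariance-adapted policy search]\label{alg:main}
Set
\[
\theta=\frac2M,\qquad r_0=\frac1{10\chi\sqrt\kappa},\qquad\Psi_0=n_u\log_2(100n_u\kappa\chi^4),\qquad\rho_0=\frac1{4M(\Psi_0+3)} .
\]
Let $\pi$ be uniform on the $2n_u$ policies $K^0\pm r_0e_ie_1^\tp$. Set $W=-2$, $\rho=\rho_0$, and $x_b=(K_b,s_b)=(K^0,-2)$. Let $T_b$ map $\ball$ onto $\{y:\nn{y}\le\delta\}$. Repeat the following \emph{round}.
\begin{enumerate}
\item For each tilt $E$ in turn, run a \emph{walk}: start from $(x_b,T_b)$ and apply Step repeatedly. After each step, examine the new point $(K,s)$.
\begin{itemize}
\item The walk \emph{escapes} if $\ns{K-\bar K}>M$ or $s<W-2M^2\rho$.
\item Otherwise, it \emph{stalls} if the step lowered $\ell_E$ by less than $\delta/(4\sqrt d)$.
\end{itemize}
The walk ends in either case. Once a walk escapes, skip the remaining tilts. Call the round \emph{stalled} if all $2d$ walks stall.
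\item If the round is stalled and $\Gamma\rho\le\epsilon$, return $K_b$.
\item Let $(K,s)$ be the endpoint of the last walk. Make it the new $x_b$, and let $T_b$ be its frame. Update
\[
\pi\leftarrow(1-\theta)\pi+\theta\,\mathbf 1_{K},\qquad W\leftarrow\max\{s,\ (1-\theta)W+\theta s\},
\]
where $\mathbf 1_K$ is the point mass at $K$. If the round is stalled, halve $\rho$.
\end{enumerate}
\end{alg}

Only the moments of $\pi$ need to be stored. With $D=K-\bar K$, they become
\begin{equation}\label{eq:update}
\bar K^+=\bar K+\theta D,\qquad\Sigma^+=(1-\theta)(\Sigma+\theta DD^\tp).
\end{equation}
Updates of this form are familiar from covariance matrix adaptation \cite{cma}. The determinant argument below is in the spirit of Khachiyan's rounding method \cite{khachiyan}.

\begin{thm}\label{thm:main}
There is a universal polynomial $\Pi=\Pi(n_x,n_u)$ with the following property. Suppose Assumptions \ref{as:1} and \ref{as:2} hold, $\epsilon\in(0,1)$, and $\nu\le\epsilon/(\Pi\kappa^8\log\chi)$. Then Algorithm \ref{alg:main} returns a policy $K$ with
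\[
J(K)\le(1+\epsilon)J^*
\]
after at most $\Pi\,\kappa^6\log(\kappa\chi/\epsilon)$ queries and arithmetic operations. Every queried policy is stabilizing and has cost at most $4\gamma_0$.
\end{thm}

\begin{proof}
The algorithm halves $\rho$ only when $\Gamma\rho>\epsilon$, so $\rho\ge\min\{\rho_0,\epsilon/(2\Gamma)\}$ throughout. We have $\delta^{-2}\le\poly\cdot\kappa^4$ and $\Gamma\le\poly\cdot\kappa^4$. The hypothesis on $\nu$ therefore gives $\nu\le\delta^2\rho$ for a suitable $\Pi$. Define
\[
\Psi=\log_2\frac{\det R^{-1}}{\det\Sigma},\qquad\mathcal F=W+2M\rho(\Psi+3).
\]
We show by induction that, at the start of each round, $(\pi,W,\rho)$ is a reference, $x_b$ is a base point with frame $T_b$, and $\mathcal F\le-3/2$.

\emph{Initialization.} Proposition \ref{prop:basic} with $r=1/10$ gives $f(K)\le-9/4$ whenever $\norm{K-K^0}_F\le r_0$. Also $\bar K=K^0$ and $\Sigma=r_0^2I/n_u$. The whole $\delta$-ball about $x_b$ thus lies in $\cX$, so $T_b$ is a frame. Since $0\le\Psi\le\Psi_0$, we have $W+6M\rho\le\mathcal F\le-3/2$.

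\emph{Walks.} Every step of a walk except the last lowers $\ell_E$ by at least $\delta/(4\sqrt d)$. Such a step ends at a point $(K,s)$ that has not escaped, so $\ns{K-K_b}\le3M/2$ and $s\ge W-2M^2\rho$. The inequality $\ell_E(K,s)\le\ell_E(x_b)$ then gives $s\le W+\frac32M\rho$. Hence every step starts at an admissible point, and Proposition \ref{prop:step} applies. This proves the claim about queried policies.

At points that have not escaped, $\ell_E\ge\ell_E(x_b)-3M^2$. A walk therefore takes at most $1+12\sqrt d\,M^2/\delta$ steps. Its endpoint $(K,s)\in\cX$ satisfies
\begin{equation}\label{eq:end}
\ns{K-\bar K}\le M+1,\qquad-(4M^2+1)\rho\le s-W\le2M\rho .
\end{equation}
If $W-f^*>\Gamma\rho$, then by Theorem \ref{thm:descent} and \eqref{eq:step1} the walk for some tilt cannot stall. Consequently,
\begin{equation}\label{eq:cert}
W-f^*\le\Gamma\rho\quad\text{in every stalled round.}
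\end{equation}

\emph{The potential.} Since $(1-\theta)^{n_u}\ge1/2$, the update \eqref{eq:update} gives
\[
\det\Sigma^+\ge\tfrac12\big(1+\theta\ns{D}^2\big)\det\Sigma .
\]
So $\Psi^+\le\Psi+1$ always, and $\Psi^+\le\Psi-2$ if $\ns{D}>M$. By \eqref{eq:end}, we always have $W^+\le W+2M\rho$. There are three cases.
\begin{itemize}
\item The last walk escapes with $s<W-2M^2\rho$. Then $W^+\le W-4M\rho$, so $\mathcal F^+\le\mathcal F-2M\rho$.
\item It escapes with $\ns{D}>M$. Then $\mathcal F^+\le\mathcal F+2M\rho-4M\rho=\mathcal F-2M\rho$.
\item The round is stalled. Then $\mathcal F^+\le W+M\rho(\Psi+6)\le\mathcal F$, because $\Psi\ge0$ by Lemma \ref{lem:anchor}.
\end{itemize}

\emph{The remaining invariants.} The new policy has $f(K)\le s\le-3/2$, and the mean of $f$ under $\pi^+$ is at most $(1-\theta)W+\theta s\le W^+$. As in Lemma \ref{lem:anchor}, $\Sigma^+\preceq R^{-1}$, so $W^++6M\rho^+\le\mathcal F^+\le-3/2$. The new triple is thus a reference. Next,
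\[
\norm{K-\bar K^+}_{\Sigma^+}^2=(1-\theta)\tr\!\big(D^\tp(\Sigma+\theta DD^\tp)^{-1}D\big)\le n_u/\theta\le(M/2)^2 .
\]
Also $W^+-s=(1-\theta)\max\{W-s,0\}$. After an escape, this is at most $(1-\theta)(4M^2+1)\rho\le4M^2\rho$. After a stalled round, it is at most $2M^2\rho=4M^2\rho^+$. So $(K,s)$ is a base point. Finally,
\[
\tfrac12\Sigma\preceq\Sigma^+\preceq\big(1+\theta(M+1)^2\big)\Sigma\preceq M^2\Sigma .
\]
The new norm is therefore within a factor $M$ of the old one, and $T_b$ is a frame by \eqref{eq:step2}. This completes the induction.

\emph{Counting.} Consider
\[
\mathcal G=\frac{\mathcal F-f^*}{2M\rho}=\frac{W-f^*}{2M\rho}+\Psi+3\ge0 .
\]
Initially $\mathcal G\le(2\kappa+1)(\Psi_0+3)$. A round with an escape lowers $\mathcal G$ by at least one. By \eqref{eq:cert}, a stalled round raises it by at most $\Gamma/(2M)+3\le\Gamma$. At most $\log_2(2\Gamma/\epsilon)$ stalled rounds precede termination. The number of rounds is thus at most
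\[
(2\kappa+1)(\Psi_0+3)+(\Gamma+1)\log_2(2\Gamma/\epsilon)+1\le\poly\cdot\kappa^4\log(\kappa\chi/\epsilon).
\]
Each round has at most $\poly\cdot\kappa^2$ steps, and each step costs $\poly$.

At termination, \eqref{eq:cert} gives $f(K_b)-f^*\le W-f^*\le\epsilon$. Since $f(K_b)\le-1$, we conclude that $J(K_b)^2/(J^*)^2=f^*/f(K_b)\le1+\epsilon$.
\end{proof}

The algorithm uses $\epsilon$ only to stop. Suppose it runs indefinitely with an exact oracle, and let $K_N$ be the base policy of the last stalled round completed within $N$ queries. Theorem \ref{thm:main} then gives the global linear rate
\[
\frac{J(K_N)-J^*}{J^*}\le\kappa\chi\exp\Big(-\frac{N}{\Pi\kappa^6}\Big)\qquad\text{for all }N>\Pi\kappa^6\log(\kappa\chi).
\]

\subsection{Optimality of the dependence on the accuracy}

\begin{thm}\label{thm:lower}
Let $n_u\le n_x$ and $\epsilon\in(0,1/4]$. Consider a possibly randomized algorithm that makes at most $N$ queries to an exact threshold oracle. Suppose it returns $K$ with $J(K)\le(1+\epsilon)J^*$ with probability at least $1/2$ on every instance satisfying Assumptions \ref{as:1} and \ref{as:2} with $K^0=0$, $\gamma_0=4/3$, $\kappa=8$ and $\chi=3$. Then
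\[
N\ge n_un_x\log_2\frac1{120\epsilon}-1 .
\]
\end{thm}
\begin{proof}
For $Z\in\R^{n_u\times n_x}$ with $\norm{Z}\le1/4$, take
\[
B=\begin{bmatrix}I\\0\end{bmatrix},\qquad A=BZ,\qquad Q=I-Z^\tp Z,\qquad R=I .
\]
Then $J(0)\le4/3$ and $Q\succeq\frac{15}{16}I$, so the assumptions hold. Also $J(Z)=1$.

Let $K=Z+D\in\cK$ and $r=\norm{D}$, so that $A_K=-BD$ has norm $r$. The numerical radius of a matrix is at least half its norm. Hence there are a complex unit vector $v$ and $|z|=1$ with
\[
0<|(zI-A_K)v|^2\le1-r+|Dv|^2 .
\]
Moreover, $|v|_Q^2+|Kv|^2\ge1-r/2+|Dv|^2$. Dividing gives
\[
J(K)^2\ge1+\frac{r}{2(1+r^2)} .
\]
Thus $J^*=1$. If $J(K)\le1+\epsilon$, then $\norm{K}\le5/4$ by \eqref{eq:impulse}, so $r\le3/2$. The last display then gives $r\le15\epsilon$.

By comparing volumes, there are at least $(120\epsilon)^{-d}$ choices of $Z$ at pairwise distance greater than $30\epsilon$. No policy succeeds on two of them. For a fixed random seed the algorithm has at most $2^N$ possible outputs. Averaging over seeds gives $2^N\ge\frac12(120\epsilon)^{-d}$.
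\end{proof}

\section{Conclusions and Future Work}
Direct policy search can solve every $\Hinf$ state-feedback problem satisfying Assumption \ref{as:1} at a global linear rate, while querying only stabilizing policies. With threshold queries, the worst-case complexity is $\Theta(\log(1/\epsilon))$ in the accuracy.

Several questions remain open. The upper and lower bounds are far apart in the dimensions, and we do not know whether an efficient direct method can depend only logarithmically on $\kappa$. The lower bound concerns one-bit answers and does not cover exact real-valued evaluations. The linear rate is proved for Algorithm \ref{alg:main}, and we make no such claim for Goldstein's method. Trajectory-level sample complexity and output feedback are also left for future work.

\appendix
\begin{center}{\Large\bf Supplementary Material}\end{center}

\section{Detailed Proofs for the Local Step}\label{app:step}

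\subsection{Linear optimization from an inexact membership test}
Reducing optimization to membership is classical \cite{gls}, and the use of finite differences below follows \cite{lsv}. We need a deterministic version that tolerates an inverse-polynomial error. We therefore replace the random sampling of \cite{lsv} by a search for a point where a paraboloid touches the function from above.

\begin{lem}\label{lem:member}
Let $\tau,\alpha,\xi$ be as in \eqref{eq:const2}, and let $\cC\subset\R^p$ be compact and convex with $\ball\subset\cC\subset\alpha\ball$. Suppose a test accepts every point of $(1-\xi)\cC$ and rejects every point outside $\cC$. For any linear $\ell\ne0$, a deterministic procedure finds $v\in\cC$ with $\ell(v)\ge(1-\tau)\max_\cC\ell$, using $\poly$ tests and arithmetic operations.
\end{lem}
\begin{proof}
Normalize $\ell$ to have unit norm. The gauge of $\cC$ is convex and $1$-Lipschitz, and lies between $|y|/\alpha$ and $|y|$. Let $h$ be its restriction to the hyperplane $\{\ell=1\}$. Use orthonormal coordinates $u\in\R^{p-1}$ on this hyperplane, centered at its point of least norm. Then
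\[
h^*:=\min h=1/\max_\cC\ell\in[1/\alpha,1],
\]
and the minimum is attained at some $u^*$ with $|u^*|\le\alpha$. Put
\[
\mu=\frac{\tau}{8\alpha},\qquad\varsigma=\frac{\mu^2}{7p\alpha},\qquad\omega=\frac{\varsigma^2}{\mu}.
\]
These satisfy $9\alpha\xi\le\omega\le\mu$.

\emph{Values.} Let $y$ be a point of the hyperplane with coordinates $|u|\le\alpha+1$, so that $h(u)\le4\alpha$. If $y/\lambda$ is accepted, then $\lambda\ge h(u)$. If it is rejected, then $\lambda\le h(u)/(1-\xi)\le h(u)+8\alpha\xi$. Bisection over $\lambda\in(0,8\alpha]$ thus gives an estimate $\hat h(u)\in[h(u),h(u)+\omega]$ with $O(\log(1/\xi))$ tests. We store the estimates, so each point has only one.

\emph{Subgradients.} Fix $|u|\le\alpha$, and define $F(u')=\hat h(u')-|u'-u|^2/\mu$. Starting at $u$, move from $u'$ to a neighbor $u'\pm\varsigma e_j$ whenever this raises $F$ by at least $\omega$. Along the way,
\[
0\le F(u')-F(u)\le|u'-u|+\omega-|u'-u|^2/\mu .
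\]
Hence $|u'-u|\le2\mu$, and there are at most $2\mu/\omega$ moves. At the final point $u'$, adding the two stopping conditions for coordinate $j$ gives
\[
h(u'+\varsigma e_j)+h(u'-\varsigma e_j)-2h(u')\le4\omega+2\varsigma^2/\mu=6\omega .
\]
Let $g$ be a subgradient of $h$ at $u'$. Each $g_j$ lies between the backward and forward difference quotients. So $\hat g_j=(\hat h(u'+\varsigma e_j)-\hat h(u'))/\varsigma$ is within $7\omega/\varsigma=\mu/(p\alpha)$ of $g_j$. It follows that $|\hat g-g|\le\mu/\alpha$ and $|\hat g|\le2$. Using $|u'-u|\le2\mu$ and $|u-u^*|\le2\alpha$, we obtain
\[
h(u)-h^*\le\langle\hat g,u-u^*\rangle+6\mu .
\]

\emph{Optimization.} From $u=0$, take $N=\lceil4\alpha^2/\mu^2\rceil$ steps $u\leftarrow u-\frac\mu4\hat g$, each followed by projection onto $\{|u|\le\alpha\}$. Telescoping $|u-u^*|^2$ shows that the average of $\langle\hat g,u-u^*\rangle$ is at most $2\alpha^2/(\mu N)+\mu/2\le\mu$. The iterate with the least estimate therefore has $\hat h\le h^*+8\mu\le(1+\tau)h^*$. If $y$ is the corresponding point of the hyperplane, then $v=y/\hat h$ lies in $\cC$, and $\ell(v)=1/\hat h\ge(1-\tau)\max_\cC\ell$.
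\end{proof}

\subsection{Proof of Proposition \ref{prop:step}}
Translate so that $x=0$. Let $T$ be the given frame, and put $\cC=\conv\cL(0,\delta)$. Then $T\ball\subset\cC\subset\alpha T\ball$. The set $\cC$ is compact, because $f$ is continuous on $\cK$ and Lemma \ref{lem:anchor}(a) keeps the $\delta$-ball inside $\cK\times\R$. Let $c$ and $\eta=2\kappa H\delta=\xi/(2\alpha)$ come from Theorem \ref{thm:convex} with $r=\delta$.

\emph{A membership test.} Reject $y$ if $\nn{y}>\delta$. Otherwise, make the query \eqref{eq:oracle} at $y$ (in the original coordinates). Its level is negative, and its policy has $J\le2$ by Lemma \ref{lem:anchor}(a). Accepted points lie in $\cC$. Since $3\kappa\nu\le\kappa H\delta^2\rho$, every point of $(1-\eta)\cC+\eta c$ is accepted. This set contains $(1-\xi)\cC$, because $-c\in\alpha T\ball\subset\alpha\cC$ gives
\[
(1-2\eta\alpha)\cC-\eta c\subset(1-\eta\alpha)\cC\subset(1-\eta)\cC .
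\]
Lemma \ref{lem:member} therefore applies to $\cC$ in the coordinates $T^{-1}y$.

\emph{Rounding.} We compute an approximate barycentric spanner as in \cite{spanner}. Start with $U=T$, whose columns lie in $\cC$. Apply Lemma \ref{lem:member} to the functionals $\pm(U^{-1}y)_j$. Whenever a returned point has value greater than $2$, put it in column $j$ of $U$ and repeat. Each replacement at least doubles $|\det U|$. By Hadamard's inequality $|\det U|\le\alpha^p|\det T|$, so there are at most $p\log_2\alpha$ replacements. At the end, the norm $N(y)=\norm{U^{-1}y}_\infty$ satisfies
\[
N(y)\le2/(1-\tau)\le3\qquad\text{for all }y\in\cC .
\]

\emph{The new point.} Let $v\in\cC$ be the point returned for $-\ell_E$. Let $g$ be the centroid of the simplex whose vertices are $0$ and the columns of $U$. Define
\[
x^+=(1-\tau)v+\tau g,\qquad\beta=\frac{\tau}{4p^2},\qquad T^+=\frac\beta MU .
\]
Since $|\ell_E|\le2\delta$ on $\cC$, we get $\ell_E(x^+)\le\min_\cC\ell_E+6\tau\delta$. This implies \eqref{eq:step1}.

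\emph{The inner inclusion.} The simplex lies in $\cC$ and contains every $y$ with $N(y-g)\le1/(2p^2)$. Hence $\cC$ contains every $y$ with $N(y-x^+)\le2\beta$. Suppose $N(y-x^+)\le\beta$, and put $y'=y+\frac{\eta}{1-\eta}(y-c)$. Then $N(y'-y)\le12\eta\le\beta$, so $y'\in\cC$. Theorem \ref{thm:convex} gives
\[
y=(1-\eta)y'+\eta c\in\cL(0,\delta).
\]
In particular, $x^+\in\cL(0,\delta)$ and $x^++T^+\ball\subset\cX$. The columns of $U$ have norm at most $\delta$, so points of $T^+\ball$ have norm at most $\beta\sqrt p\,\delta/M\le\delta/M$. This proves the first inclusion in \eqref{eq:step2}.

\emph{The outer inclusion.} Apply Theorem \ref{thm:convex} with $r=2M\delta$. It gives a point $c'\in\cL(0,r)$ and $\eta'=2M\eta\le1/(16M)$. Let $m$ be the supremum of $N$ on the bounded set $\cL(0,r)$. For $y\in\cL(0,r)$, the point
\[
(1-\eta')\frac{y}{4M}+\eta'c'
\]
lies in $\cX$ and has norm at most $\delta/2+\eta'r\le\delta$. It thus lies in $\cC$, which gives $(1-\eta')N(y)/(4M)\le3+\eta'm$. Taking the supremum over $y$ yields $m\le24M$.

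Since $\cL(x^+,M\delta)\subset\cL(0,r)$, every $y\in\cL(x^+,M\delta)$ satisfies $N(y-x^+)\le25M$. Therefore
\[
|(T^+)^{-1}(y-x^+)|\le25M^2\sqrt p/\beta\le\alpha ,
\]
which proves the second inclusion. The procedure makes $\poly$ calls to Lemma \ref{lem:member}, so it has the stated cost. \qed

\section{Further Discussions: Failure of Quadratic Growth}\label{app:example}
Take $n_x=2$, $n_u=1$, $B=0$, $R=1$, and
\[
A=\frac18\begin{bmatrix}2&1\\-1&0\end{bmatrix},\qquad Q=\frac1{64}\begin{bmatrix}37&2\\2&49\end{bmatrix}.
\]
The matrix $A$ is Schur stable, so Assumption \ref{as:1} holds. For $z=e^{i\omega}$ and $u=1-\cos\omega$, define
\[
P_K(z)=(zI-A)^*(zI-A)-Q-K^\tp K=\begin{bmatrix}u/2&\frac i4\sin\omega\\-\frac i4\sin\omega&1/4\end{bmatrix}-K^\tp K .
\]
Then $J(K)\le1$ exactly when $P_K(z)\succeq0$ on the unit circle. At $z=1$, this forces $K=[0\ \ k]$. For such $K$,
\[
\det P_K(z)=\frac{u^2}{16}-\frac{uk^2}{2}\ge-k^4 .
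\]
If $k\ne0$, the determinant is negative for small $u>0$. If $k=0$, then $P_K(z)$ is positive semidefinite for all $z$ and singular at $z=1$. Thus $K^*=0$ is the unique minimizer and $J^*=1$.

For small $k$, the determinant bound gives $P_K(z)\succeq-O(k^4)I$. Since $zI-A$ is uniformly invertible on the unit circle, $J([0\ \ k])-J^*=O(k^4)$. Quadratic growth therefore fails on this instance, while Theorem \ref{thm:main} still applies.

\end{document}
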